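\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\NPPC}{\mathrm{NPPC}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the Zero-One Law in the Metric Poissonian Pair Correlations Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(a_n)_n$ be a strictly increasing sequence of positive integers. It is an open problem whether the set of $\alpha\in[0,1]$ for which $(\alpha a_n)_n$ has Poissonian pair correlations (PPC) modulo $1$ must have Lebesgue measure zero or one. We prove this zero-one law for every sequence with $a_n=\cO(n(\log n)^C)$, where $C$ is arbitrary. This range contains the growth rate $n\log n$ near which the metric PPC property is known to appear, and nothing is assumed about additive energy or arithmetic structure. We also show that the convergence of certain series decides which case occurs. The main ingredient is that deviations of the pair correlation function at different scales are quasi-independent, even when they are rare.
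\end{abstract}

\section{Introduction}

Metric number theory is governed by dichotomies. By the zero-one laws of Cassels \cite{Cassels} and Gallagher \cite{Gallagher}, the classical sets of well approximable numbers are null or of full measure, and theorems of Khintchine type use a series to tell which. This article is about the corresponding questions for the following distribution property.

\begin{defn*}
Let $(a_n)_n$ be a strictly increasing sequence of positive integers, and let $\|x\|$ be the distance from $x$ to $\Z$. We say that $(\alpha a_n)_n$ has Poissonian pair correlations (PPC) if
\[
R([-s,s],\alpha,N):=\frac1N\#\Bigl\{1\le m\ne n\le N:\ \|\alpha(a_m-a_n)\|\le \frac sN\Bigr\}\longrightarrow 2s
\]
for every $s>0$ as $N\to\infty$. The set of $\alpha\in[0,1]$ for which this fails is denoted by $\NPPC((a_n)_n)$. If its Lebesgue measure $\lambda$ is zero, then $(a_n)_n$ has metric PPC.
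\end{defn*}

Almost all general results on this property are phrased in terms of the additive energy $E(A_N)$, the number of solutions of $a+b=c+d$ in $A_N=\{a_1,\dots,a_N\}$. Aistleitner, Larcher and Lewko \cite{ALL} showed that a power saving over the trivial bound $N^3$ implies metric PPC. This was later sharpened as follows.

\begin{thmA}[Bloom, Walker \cite{BW}]
There is a constant $C_0$ such that $E(A_N)=\cO(N^3(\log N)^{-C_0})$ implies metric PPC.
\end{thmA}

Bera and Malavika \cite{BM} showed that $C_0=14.71$ is admissible. At the other extreme, suppose that $E(A_N)\ge cN^3$ infinitely often. Then $\NPPC((a_n)_n)$ has positive measure by Bourgain's appendix to \cite{ALL}. Lachmann and Technau \cite{LT} upgraded this to full measure by constructing quasi-independent sets of deviations, and Larcher and Stockinger \cite{LS} showed that every $\alpha$ is exceptional.

Between these extremes the situation is delicate. The primes do not have metric PPC, by Walker \cite{Walker}, and examples of smaller energy were given in \cite{LT}. Bloom, Chow, Gafni and Walker \cite{BCGW} proved that a random set of density $(\log n)^{-1}(\log\log n)^{-c}$ almost surely has metric PPC if $c>1$, and almost surely does not if $0\le c\le 1$. They asked whether metric PPC is equivalent to the convergence of $\sum_N E(A_N)N^{-4}$. Aistleitner, Lachmann and Technau \cite{ALT} showed that it is not. Two basic questions remain; for the first, see for instance \cite{HZ}.

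\begin{question}
Does $\NPPC((a_n)_n)$ always have measure zero or one?
\end{question}

\begin{question}
Is there a series which decides the measure of $\NPPC((a_n)_n)$?
\end{question}

The arguments of Cassels and Gallagher do not answer Question 1. They rest on maps such as $\alpha\mapsto2\alpha$, which control $R$ only up to constant factors, whereas PPC prescribes an exact limit.

We answer both questions for all sequences satisfying
\begin{equation}\label{eq:growth}
a_n=\cO\bigl(n(\log n)^C\bigr)\qquad\text{for some }C>0.
\end{equation}
This class contains the primes, the random sets above, and their subsets of relative density at least a negative power of the logarithm. We do not settle the questions for sequences of faster growth.

\begin{thm}\label{thm:main}
Suppose that $(a_n)_n$ satisfies \eqref{eq:growth}. Then $\NPPC((a_n)_n)$ has measure zero or one. More precisely, its measure is zero if
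\begin{equation}\label{eq:series}
\sum_{k\ge1}\lambda\Bigl(\Bigl\{\alpha\in[0,1]:\ \max_{2^{2^k}\le N<2^{2^{k+1}}}\bigl|R([-s,s],\alpha,N)-2s\bigr|>\varepsilon\Bigr\}\Bigr)
\end{equation}
converges for all $s,\varepsilon>0$, and its measure is one otherwise.
\end{thm}

Theorem \ref{thm:main} is deduced from a quasi-independence theorem, for which we need some notation. Call $f$ \emph{admissible} if $f=h*h$ for an even, non-negative $h\in C_c^\infty(\R)$. Such an $f$ is even, non-negative and positive definite. Let $r_N(d)$ be the number of representations of $d$ as a difference of two elements of $A_N$, and put
\[
R_N(f,\alpha):=\frac1N\sum_{d\ne0}r_N(d)\sum_{m\in\Z}f\bigl(N(d\alpha-m)\bigr).
\]
Fix an admissible $f$, a real $\rho>1$, and a smooth $\psi:\R\to[0,1]$ whose derivative has compact support. Let $N_j:=\lfloor\rho^j\rfloor$ and $\psi_j(\alpha):=\psi(R_{N_j}(f,\alpha))$. For a finite set $\cJ$ of positive integers, we define
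\[
\Phi_\cJ:=1-\prod_{j\in\cJ}(1-\psi_j^2),\qquad \mu(\cJ):=\int_0^1\Phi_\cJ .
\]
Thus $\Phi_\cJ$ is a smooth indicator of a deviation at one of the scales in $\cJ$. By a \emph{block} we mean the set of integers in $[L,2L)$, where $L$ is a power of two.

\begin{thm}\label{thm:indep}
Suppose that $(a_n)_n$ satisfies \eqref{eq:growth}, let $\varepsilon>0$, and let $L$ be sufficiently large. For every non-empty subset $\cJ$ of the block $[L,2L)$ and every interval $I\subseteq[0,1]$,
\begin{equation}\label{eq:low}
\int_I\Phi_\cJ\ \ge\ \Bigl(\frac{\mu(\cJ)}4-\frac{(\#\cJ)^4L^{\varepsilon}}{L^{4/3}}\Bigr)\lambda(I)-L^{-10}.
\end{equation}
If, moreover, $\cI$ is a non-empty set of positive integers with $\gamma:=\min\cJ-\max\cI>0$, then
\begin{equation}\label{eq:cov}
\int_I\Phi_\cI\Phi_\cJ\ \le\ \Bigl(4\mu(\cJ)+\frac{(\#\cJ)^4L^{\varepsilon}}{\gamma^{4/3}}\Bigr)\int_I\Phi_\cI+L^{-10}.
\end{equation}
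\end{thm}

\begin{rem*}
Two features of \eqref{eq:cov} matter. The main error term is proportional to $\int_I\Phi_\cI$, so the bound is useful for rare events, and it is summable in $\gamma$.
\end{rem*}

We also obtain a test involving one value of $N$ at a time. It says that the criterion proposed in \cite{BCGW} holds, up to a factor $(\log N)^{o(1)}$, once $E(A_N)N^{-3}$ is replaced by
\[
\pi_N(s,\varepsilon):=\lambda\bigl(\{\alpha\in[0,1]:\ |R([-s,s],\alpha,N)-2s|>\varepsilon\}\bigr).
\]

\begin{cor}\label{cor}
Suppose that $(a_n)_n$ satisfies \eqref{eq:growth}. If $\sum_N\pi_N(s,\varepsilon)/N$ converges for all $s,\varepsilon>0$, then $(a_n)_n$ has metric PPC. If
\[
\sum_{N\ge2}\frac{\pi_N(s,\varepsilon)}{N(\log N)^{\vartheta}}=\infty
\]
for some $s,\varepsilon,\vartheta>0$, then $\NPPC((a_n)_n)$ has full measure.
\end{cor}

Throughout, $e(x)=e^{2\pi ix}$, $\T=\R/\Z$, and $\ll$ has the same meaning as $\cO$. Implied constants may depend on the sequence and on $f,\psi,\rho,\varepsilon$.

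\section{First main theorem}

In this section we take Theorem \ref{thm:indep} for granted. As in \cite{LT}, the plan is to combine quasi-independence with a second moment argument. The difficulty is that \eqref{eq:cov} says nothing about neighbouring scales, where deviations may overlap heavily. We therefore merge scales into groups. The few scales at which a deviation is fairly likely are merged over a whole block, and the others are merged over short intervals.

\subsection{Preliminaries}

If $N'\le N\le N''\le tN'$, then comparing the pairs that are counted gives
\begin{equation}\label{eq:sandwich}
t^{-1}R([-s/t,s/t],\alpha,N')\le R([-s,s],\alpha,N)\le tR([-ts,ts],\alpha,N'').
\end{equation}

\begin{lem}\label{lem:smooth}
Let $s,\varepsilon>0$. There are $\rho>1$, $\varepsilon'>0$ and a finite set $\mathcal T$ of admissible functions with the following property. If $j$ is large, $N_j\le N\le N_{j+1}$ and $|R([-s,s],\alpha,N)-2s|>\varepsilon$, then $|R_{N_i}(f,\alpha)-\int f|>\varepsilon'$ for some $f\in\mathcal T$ and $i\in\{j,j+1\}$.
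\end{lem}

\begin{proof}
Apply \eqref{eq:sandwich} with $t=\rho^2$ close to $1$. The indicator function of a symmetric interval has minorants and majorants $g*h$, with integrals as close to its length as we please, where $g,h\in C_c^\infty(\R)$ are even and non-negative. It remains to note that $2g*h=(g+h)*(g+h)-g*g-h*h$.
\end{proof}

Let $\mathcal W$ denote the set of $\alpha\in[0,1]$ such that $\psi_j(\alpha)>0$ for infinitely many $j$.

\begin{lem}\label{lem:BC}
For $k\ge1$, let $\cJ_k$ be a non-empty subset of a block $[L_k,2L_k)$. Suppose that $\max\cJ_k<\min\cJ_{k+1}$, that $\#\cJ_k\le L_k^{1/20}$, and that $\sum_k\mu(\cJ_k)=\infty$. Suppose further that there are $\beta_{kl}\ge0$ with $B:=\sup_k\sum_{l>k}\beta_{kl}<\infty$ such that
\begin{equation}\label{eq:BC}
\int_I\Phi_{\cJ_k}\Phi_{\cJ_l}\le\bigl(4\mu(\cJ_l)+\beta_{kl}\bigr)\int_I\Phi_{\cJ_k}+L_l^{-9}
\end{equation}
for all intervals $I$ and all large $k<l$. Then $\lambda(\mathcal W)=1$.
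\end{lem}

\begin{proof}
Fix an interval $I$ of positive length. Given a large $k_1$, choose $k_2$ with $1\le\sum_{k_1\le k\le k_2}\mu(\cJ_k)\le2$, and let $W=\sum_{k_1\le k\le k_2}\Phi_{\cJ_k}$. The block $[L,2L)$ contains at most $L$ of our sets, so $\sum_kL_k^{1/4-4/3}$ converges. Hence \eqref{eq:low} gives $\int_IW\ge\lambda(I)/5$ when $k_1$ is large. By \eqref{eq:BC},
\[
\int_IW^2\le(17+2B)\int_IW+o(1)\qquad(k_1\to\infty).
\]
By the Cauchy--Schwarz inequality, $W>0$ on a subset of $I$ of measure at least $c\lambda(I)$, where $c>0$ depends only on $B$. Letting $k_1\to\infty$ shows that $\lambda(\mathcal W\cap I)\ge c\lambda(I)$. The Lebesgue density theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\mu_j=\mu(\{j\})$. When applying Lemma \ref{lem:BC}, we discard empty sets and finitely many blocks without comment, and we write $\gamma=\min\cJ_l-\max\cJ_k$. For fixed $k$, different $l$ give different values of $\gamma$.

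\medskip
\noindent 1. \emph{If $\sum_j\mu_jj^{-\vartheta}=\infty$ for some $\vartheta\in(0,1)$, then $\lambda(\mathcal W)=1$.}

In each block $[L,2L)$, keep only the residue class modulo $\lceil L^\vartheta\rceil$ on which the sum of the $\mu_j$ is largest. Then keep every second block, choosing the parity so that the sum of the remaining $\mu_j$ diverges. Let the $\cJ_k$ be the remaining singletons. Now $\gamma\ge L_l^{\vartheta}$, so \eqref{eq:cov} with $\varepsilon=\vartheta/6$ gives \eqref{eq:BC} with $\beta_{kl}=\gamma^{-7/6}$. Thus Lemma \ref{lem:BC} applies.

\medskip
\noindent 2. \emph{If the sum of $\mu(\mathcal B)$ over all blocks $\mathcal B$ diverges, then $\lambda(\mathcal W)=1$.}

Let $\vartheta=1/1000$, and use Theorem \ref{thm:indep} with $\varepsilon=\vartheta/6$. By the first step we may assume that $\sum_j\mu_jj^{-\vartheta}<\infty$. Call $j\in[L,2L)$ heavy if $\mu_j>L^{-30\vartheta}$, and light otherwise. For large $L$ the block contains at most $L^{31\vartheta}\le L^{1/20}$ heavy indices; they form its heavy group. Cut the block into intervals of length between $L^\vartheta$ and $2L^\vartheta$; the light indices in one such interval form a light group. Since $\Phi_{\cJ\cup\cJ'}\le\Phi_\cJ+\Phi_{\cJ'}$, the sum of $\mu$ diverges over the heavy groups or over the light groups.

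In the first case, let the $\cJ_k$ be the heavy groups of every second block, with a parity that preserves divergence. Then $\gamma\ge L_l/2$, and \eqref{eq:cov} gives \eqref{eq:BC} with $\beta_{kl}\ll L_l^{-1}$. This is summable, since each block contributes at most one set.

In the second case, let the $\cJ_k$ be the light groups of every second interval, again with a suitable parity. Then $\gamma\gg L_l^\vartheta$. If $\gamma\ge L_l^{25\vartheta}$, then \eqref{eq:cov} allows us to take
\[
\beta_{kl}\ll L_l^{5\vartheta}\gamma^{-4/3}\le\gamma^{1/5-4/3},
\]
which is summable. If $\gamma<L_l^{25\vartheta}$, we use $\Phi_{\cJ_l}\le\sum_{j\in\cJ_l}\Phi_{\{j\}}$ and apply \eqref{eq:cov} to each singleton. This gives \eqref{eq:BC} with
\[
\beta_{kl}=\sum_{j\in\cJ_l}\Bigl(4\mu_j+L_l^{\vartheta/6}(j-\max\cJ_k)^{-4/3}\Bigr).
\]
For fixed large $k$, these $l$ satisfy $L_l\le2L_k$ and involve $\cO(L_k^{25\vartheta})$ indices $j$, all of them light. Their total contribution is therefore $\cO(L_k^{-5\vartheta}+L_k^{\vartheta/6-\vartheta/3})=\cO(1)$. In both cases Lemma \ref{lem:BC} applies.

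\medskip
\noindent 3. If \eqref{eq:series} converges for all $s,\varepsilon$, then the Borel--Cantelli lemma for rational $s,\varepsilon$, together with monotonicity in $s$, gives metric PPC.

Suppose instead that \eqref{eq:series} diverges for some $s,\varepsilon$. Take $\rho,\varepsilon',\mathcal T$ from Lemma \ref{lem:smooth}. For $f\in\mathcal T$, choose $\psi$ such that $\psi(x)=0$ if $|x-\int f|\le\varepsilon'/2$, and $\psi(x)=1$ if $|x-\int f|\ge\varepsilon'$. The $k$-th term of \eqref{eq:series} is then at most the sum, over $f\in\mathcal T$, of $\mu(\mathcal B)$ over the blocks $\mathcal B=[2^i,2^{i+1})$ with $|i-k|=\cO(1)$. So the second step applies to some $f\in\mathcal T$. For this $f$ and almost every $\alpha$, the numbers $R_{N_j}(f,\alpha)$ do not tend to $\int f$. Such an $\alpha$ lies in $\NPPC((a_n)_n)$, as one sees by approximating $f$ by even step functions. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
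In the convergence case, fix rational $s,\varepsilon>0$ and $\rho>1$. We can choose integers $M_j\in[\rho^j,\rho^{j+1})$, for large $j$, with $\sum_j\pi_{M_j}(s,\varepsilon)<\infty$. The Borel--Cantelli lemma and \eqref{eq:sandwich} then give the claim. In the divergence case we may assume $\vartheta<1$. With the choices made in the third step, Lemma \ref{lem:smooth} shows that $\sum_j\mu_jj^{-\vartheta}=\infty$ for some $f\in\mathcal T$, and the first step applies.
\end{proof}

\section{Second main theorem}

We begin with an outline. Cut the continued fraction of $\alpha$ at some point, and let $u,v$ be the last two denominators. If the tail of the expansion is fixed, then $R_N(f,\alpha)$ is a sum of values of $r_N$ over a two-dimensional progression with steps $u$ and $v$. An additive character of $(u,v)$ is nearly independent of what happened $\gamma$ scales earlier, with an error that is exponentially small in $\gamma$. It therefore suffices to approximate $\psi(R_N)$ by a trigonometric series in $(u,v)$ whose coefficients have $\ell^1$-norm $e^{o(\gamma)}$.

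For a mean square error of about $\eta^2$, we must keep the frequencies at which the normalised exponential sum of $A_N$ exceeds $\eta$. Chang's theorem \cite{Chang} would give an $\ell^1$-norm of roughly $\exp(\eta^{-2})$. This leads to the error $\gamma^{-1}$, which is not summable. Instead, we split these frequencies into about $\eta^{-1}$ pieces of dimension about $\eta^{-1}$, and truncate the contribution of each piece separately. The contributions are essentially non-negative, so $\psi$ varies only near one end of the range of their sum. Hence $\psi$ can be replaced by a polynomial of degree about $\eta^{-1/2}$. This square root saving is familiar from approximate inclusion-exclusion \cite{LN}. The resulting norm is roughly $\exp(\eta^{-3/2})$, which leads to $\gamma^{-4/3}$.

\subsection{Preliminaries}

We first record a standard consequence of Weil's bound for Kloosterman sums. We use that bound in the following form, see \cite{Shp}: if $\gcd(a,n)=1$, then the number of solutions of $xy\equiv a \pmod n$ in a rectangle with sides $\cO(n)$ is $\varphi(n)n^{-2}$ times its area, up to an error $\cO(n^{1/2+o(1)})$.

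\begin{lem}\label{lem:count}
Let $r\ge1$, $\varsigma=\pm1$, and let $g_0$ be a $2\times2$ matrix modulo $r$ of determinant $\varsigma$. Let $Y\ge1$, and let $I_1,I_2\subseteq(0,1)$ be intervals. The number of integer matrices $\bigl(\begin{smallmatrix}q&q'\\p&p'\end{smallmatrix}\bigr)\equiv g_0\pmod r$ of determinant $\varsigma$ with $1\le q\le Y$, $p/q\in I_1$ and $q'/q\in I_2$ is
\[
c_rY^2\lambda(I_1)\lambda(I_2)+\cO\bigl(r^2Y^{2-1/20}\bigr),
\]
where $0<c_r\le1$ depends only on $r$.
\end{lem}

\begin{proof}
Fix $q$ in the prescribed class. Write $q=q_1q_2$, where every prime factor of $q_1$ divides $r$ and $\gcd(q_2,r)=1$. By Rankin's trick, $q_1>Y^{1/10}$ holds for at most $r^2Y^{19/20}$ values of $q$. Each contributes $\cO(Y)$, so they may be ignored.

The permitted pairs $(p,q')$ are described by conditions modulo $rq_1$ together with $pq'\equiv-\varsigma\pmod{q_2}$. We apply Weil's bound in each class modulo $rq_1$. The number of permitted pairs in $qI_1\times qI_2$ is thus their density in $\Z^2$ times the area, up to $\cO((rq_1)^2q^{1/2+o(1)})$.

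For each $q'$ coprime to $q$ and in the prescribed class, the possible rows $(p,p')$ differ by multiples of $(q,q')$. So exactly one class of $p$ modulo $rq$ is permitted. Up to an acceptable error, our count is therefore $\lambda(I_1)/r$ times the number of coprime pairs $(q,q')$ in the prescribed class with $q\le Y$ and $q'/q\in I_2$. M\"obius inversion gives the claim, with $c_r=(2r^3)^{-1}\prod_{\ell\nmid r}(1-\ell^{-2})$, the product being over primes.
\end{proof}

Let $Q\ge1$, and let $\alpha=[0;b_1,b_2,\dots]$ be irrational with convergents $p_k/q_k$. Take the least $k$ with $q_k>Q$, and put
\[
u=q_k,\qquad v=q_{k-1},\qquad\omega=[0;b_{k+1},b_{k+2},\dots].
\]
The numbers $\alpha$ sharing $b_1,\dots,b_k$ form an interval of length $1/(u(u+v))\le Q^{-2}$, which we call a $Q$-cylinder. Let $\cF_Q$ be the $\sigma$-algebra generated by the $Q$-cylinders. A pair $(u,v)$ belongs to at most two cylinders, and on each of them $d\alpha=(u+\omega v)^{-2}d\omega$. Consequently, $\omega$ has density at most $2$, and
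\begin{equation}\label{eq:tail}
\lambda(u>HQ)\ll H^{-1}\qquad(H\ge1).
\end{equation}
For a function $g$ on the coprime pairs with $1\le v\le Q<u\le HQ$, let $\|g\|_{\mathrm A}$ be the infimum of $\sum_\xi|c_\xi|$ over all representations $g(u,v)=\sum_{\xi\in\T^2}c_\xi e(\xi_1u+\xi_2v)$. This norm is submultiplicative.

The next lemma is an averaged relative of effective equidistribution theorems for affine lattices, such as that of Str\"ombergsson \cite{Str}. The averaging makes its proof elementary.

\begin{lem}\label{lem:mix}
There is an absolute $\kappa>0$ with the following property. Let $2\le M\le Q_0$, $Q=MQ_0$ and $1\le H\le M^\kappa$. Let $g(\alpha)=\mathbf 1_{u\le HQ}\,g_\omega(u,v)$ be measurable. Then
\[
\Bigl\|\E(g\mid\cF_{Q_0})-\int_0^1g\Bigr\|_{L^1}\ll M^{-\kappa}\sup_\omega\|g_\omega\|_{\mathrm A}.
\]
\end{lem}

\begin{proof}
Put $K=M^\kappa$; we may assume that $M$ is large. Fix $\omega$ and $\xi\in\T^2$. For a $Q_0$-cylinder $J$, let
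\[
\Sigma_J=\sum \mathbf 1_{u\le HQ}\frac{e(\xi_1u+\xi_2v)}{(u+\omega v)^2},
\]
the sum being over the $Q$-cylinders in $J$. By linearity and integration over $\omega$, it suffices to find $c=c(\omega,\xi)$ such that $\sum_J|\Sigma_J-c\lambda(J)|\ll K^{-1}$.

Let $(u_0,v_0)$ be the pair belonging to $J$. Since $|\Sigma_J|\le2\lambda(J)$, we may restrict to $u_0\le KQ_0$ by \eqref{eq:tail}. The $Q$-cylinders in $J$ then correspond bijectively to the integer matrices of determinant $\pm1$ with $0<p,q'<q$ for which
\[
(u,v)=(u_0,v_0)\begin{pmatrix}q&q'\\p&p'\end{pmatrix}
\]
satisfies $v\le Q<u$. In $\Sigma_J$ we have $M/(2K)\le q\le KM$, and each pair $(q,q')$ occurs at most twice.

Apply the Cauchy--Schwarz inequality, and extend the sum to all integers $Q_0<u_0\le KQ_0$ and $1\le v_0\le Q_0$. Expand the square and sum over $u_0$ first. This is a geometric sum over an interval, with a monotone weight of size at most $Q^{-4}$. We obtain
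\[
\Bigl(\sum_J|\Sigma_J|\Bigr)^2\ll K^6\operatorname*{avg}_{|a|,|b|\le KM}\min\Bigl(1,\frac1{KQ_0\|a\xi_1+b\xi_2\|}\Bigr).
\]
If the average is at most $2K^{-8}$, we take $c=0$. Otherwise $\|a\xi_1+b\xi_2\|\le K^7/Q_0$ for a proportion at least $K^{-8}$ of the pairs $(a,b)$.

We now use Vinogradov's lemma, see \cite[Lemma 3.2]{GT}: if $a\xi$ lies in an arc of length $\epsilon\le\delta/2$ for at least $\delta U$ out of $U$ consecutive integers $a$, where $\delta<1/2$ and $U$ exceeds a suitable fixed power of $1/\delta$, then $\|r\xi\|\ll\epsilon\delta^{-\cO(1)}/U$ for some $1\le r\ll\delta^{-\cO(1)}$. Applying it in each variable gives
\[
\xi=\frac{\mathbf b}r+\frac\zeta Q,\qquad \mathbf b\in\Z^2,\qquad r,|\zeta|\le K^{\cO(1)}.
\]
Thus $\Sigma_J$ is the sum, over all matrices with $0<p,q'<q$ and determinant $\pm1$, of $Q^{-2}e(\mathbf b\cdot(u,v)/r)V(u/Q,v/Q)$, where
\[
V(z_1,z_2)=\mathbf 1_{0<z_2\le1<z_1\le H}\,\frac{e(\zeta\cdot z)}{(z_1+\omega z_2)^2}.
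\]
Put $x=p/q$, $y=q'/q$ and $\nu=u_0+v_0x$. Then $(u/Q,v/Q)=(q\nu/Q,\,yq\nu/Q)+\cO(1/M)$. As a function of $(q/M,x,y)$, the weight $V(q\nu/Q,yq\nu/Q)$ is $K^{\cO(1)}$-Lipschitz away from three $K^{\cO(1)}$-Lipschitz surfaces. Cut the range into cubes of side $M^{-1/100}$ and apply Lemma \ref{lem:count}. For a fixed determinant and a fixed class $g_0$ modulo $r$, the sum of $Q^{-2}V(u/Q,v/Q)$ equals
\[
\frac{2c_r}{Q^2}\iiint V\Bigl(\frac{q\nu}Q,\frac{yq\nu}Q\Bigr)q\,dq\,dy\,dx
=2c_r\int_0^1\frac{dx}{(u_0+v_0x)^2}\iint V(z,yz)z\,dz\,dy,
\]
up to an error $\cO(K^{\cO(1)}M^{-1/100}Q_0^{-2})$. The integral over $x$ is $\lambda(J)$, and $\lambda(J)\gg(KQ_0)^{-2}$.

Finally, the sum of $e(\mathbf b\cdot(u,v)/r)$ over the classes $g_0$ does not depend on $(u_0,v_0)$, because $\mathrm{SL}_2(\Z/r\Z)$ acts transitively on primitive vectors. Hence $\Sigma_J=\lambda(J)(c+\cO(K^{\cO(1)}M^{-1/100}))$ with $c$ independent of $J$. This suffices if $\kappa$ is small.
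\end{proof}

From now on, $L$ is large and $N=N_j$ with $L\le j<2L$. Let $f$ be supported in $[-s,s]$, where $s\ge1$. With $C$ as in \eqref{eq:growth}, we set
\[
X=\lceil NL^{C+31}\rceil,\qquad P=2X+1,\qquad H=L^{30},\qquad Z=L^{C+100},
\]
so that $a_N\le XL^{-30}$. For $\theta$ in the group $G=P^{-1}\Z/\Z$, let
\[
S(\theta)=\frac1N\sum_{n\le N}e(\theta a_n),\qquad m_\theta=\frac NP|S(\theta)|^2,
\]
and write $m(\Delta)=\sum_{\theta\in\Delta}m_\theta$. Then $m(G)=1$, and $r_N(d)/N=\sum_\theta m_\theta\cos(2\pi\theta d)$ for $|d|\le X$.

Fix an admissible $w$ supported in $[-1,1]$ with $w(0)=1$. For $\Delta\subseteq G$, we define
\begin{align*}
\sigma_\Delta(d)&=w(d/X)\sum_{\theta\in\Delta}m_\theta\cos(2\pi\theta d),\\
F_\Delta(\alpha)&=\sum_{d\ne0}\sigma_\Delta(d)\sum_{m\in\Z}f\bigl(N(d\alpha-m)\bigr).
\end{align*}
Then
\begin{equation}\label{eq:positive}
F_G(\alpha)=\bigl(1+\cO(L^{-30})\bigr)R_N(f,\alpha),\qquad F_\Delta(\alpha)\ge-m(\Delta)f(0).
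\end{equation}
The inequality holds because $\sigma_\Delta(d)f(N(d\alpha-m))$ is a finitely supported, positive definite function of $(d,m)\in\Z^2$. Its sum is therefore non-negative, and the terms with $d=0$ contribute $m(\Delta)f(0)$.

For $\theta_1,\dots,\theta_n\in G$, let $\langle\theta_1,\dots,\theta_n\rangle$ be the set of sums $\sum c_i\theta_i$ with integers $|c_i|\le4$. We say that its subsets have \emph{dimension at most $n$}. The following is a version of a lemma of Bloom \cite{Bloom}, which builds on a sampling argument of Bateman and Katz \cite{BK}. We include the short proof.

\begin{lem}\label{lem:spec}
Let $(2L)^{-1}\le\eta\le1$, and suppose that $|S|\ge\eta$ on $\Delta\subseteq G$. Then $\Delta$ can be partitioned into $\cO(\eta^{-1}(\log L)^2)$ sets of dimension $\cO(\eta^{-1}\log L)$.
\end{lem}

\begin{proof}
Let $k\ll\log L$ be the least integer with $4^k\ge P/N$, and let $n=\lceil12k/\eta\rceil$. By Parseval's identity, $\#\Delta\le L^{\cO(1)}$. So it is enough to show that a non-empty $\Delta$ has a subset of dimension at most $n$ with at least $\#\Delta/n$ elements, and to remove such subsets repeatedly. Suppose there is none.

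Let $\theta_1,\dots,\theta_n$ be independent and uniform in $\Delta$, and let $p$ be the probability that $\theta_1+\dots+\theta_k=\theta_{k+1}+\dots+\theta_{2k}$. Choose unimodular $c_\theta$ with $c_\theta S(\theta)=|S(\theta)|$. By H\"older's inequality and orthogonality,
\[
\eta^{2k}\le\frac1N\sum_{a\bmod P}\Bigl|\frac1{\#\Delta}\sum_{\theta\in\Delta}c_\theta e(\theta a)\Bigr|^{2k}\le\frac PNp\le4^kp.
\]

Call $i$ dependent if $\theta_i\in\langle\theta_1/2,\dots,\theta_{i-1}/2\rangle$; halving is well defined because $P$ is odd. Given the earlier choices, this has probability at most $1/n$. Hence the number $T$ of dependent indices satisfies $\E\,3^T\le(1+2/n)^n\le e^2$.

Consider the vectors $\epsilon\in\{0,\pm1\}^n$ with $\sum\epsilon_i\theta_i=0$. The last index at which two of them differ is dependent, so there are at most $3^T$ of them. Counting those with $k$ entries $1$ and $k$ entries $-1$, we get $(n/2)^{2k}p\le e^2(k!)^2$. Combining the two bounds for $p$ gives $n\eta\le4ek$, a contradiction.
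\end{proof}

Let $F^*_\Delta$ be the part of $F_\Delta$ coming from pairs with $\gcd(d,m)\le Z$. This truncation goes back to W.~M.~Schmidt, and was applied to pair correlations in \cite{BCGW}.

\begin{lem}\label{lem:var}
Let $\varepsilon>0$ and $L^{-1}\le\eta\le1$. If $\mathcal P$ is a family of disjoint subsets of $G$ on which $|S|\le\eta$, then
\[
\sum_{\Delta\in\mathcal P}\int_0^1(F_\Delta^*)^2\ll\eta^2L^\varepsilon.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to consider positive $d$. Let $d_2\le d_1\le X$ and $g=\gcd(d_1,d_2)$. Sorting by $k=m_1d_2-m_2d_1$, we find
\[
\int_0^1\sum_{m_1,m_2}f(N(d_1\alpha-m_1))f(N(d_2\alpha-m_2))\,d\alpha=\frac g{Nd_1}\sum_{k\in g\Z}U\Bigl(\frac{Nk}{d_1}\Bigr),
\]
where $U(z)=\int f(y)f(z+yd_2/d_1)\,dy$. The function $U$ has bounded variation, integral $(\int f)^2$, and support in $[-2s,2s]$.

Both $\gcd(d_1,m_1)$ and $\gcd(d_2,m_2)$ divide $k$, and $|k|\le2sX/N\le Z$. So the truncation retains all terms with $k\ne0$. They form a Riemann sum, equal to
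\[
N^{-2}\Bigl(\bigl(\textstyle\int f\bigr)^2+\cO(\min(1,Ng/d_1))\Bigr).
\]
The retained terms with $k=0$ have $(d_i,m_i)=k_i(q,a)$ with $\gcd(a,q)=1$ and $k_i\le Z$. For given $q,k_1,k_2$, they contribute $\cO(1/(N\max(k_1,k_2)))$.

Put $t(d)=\sum_{g\mid d}\min(1,Z/g)$. In the error terms we use $2|\sigma_\Delta(d_1)\sigma_\Delta(d_2)|\le\sigma_\Delta(d_1)^2+\sigma_\Delta(d_2)^2$, together with
\[
\sum_{g\mid d}\sum_{n\le X/g}\min(1,N/n)\ll N(\log Z)t(d).
\]
This yields
\begin{equation}\label{eq:var}
\int_0^1(F^*_\Delta)^2\ll\frac1{N^2}\Bigl|\sum_{d\ne0}\sigma_\Delta(d)\Bigr|^2+\frac{\log Z}N\sum_{1\le d\le X}\sigma_\Delta(d)^2t(d).
\end{equation}

The numbers $\sum_dw(d/X)e(\theta d)$, for $\theta\in G$, are non-negative and add up to $P$. Since $m_\theta\le N\eta^2/P$ on our sets, we get $\sum_\Delta|\sum_{d\ne0}\sigma_\Delta(d)|\le N\eta^2+1$. This handles the first term of \eqref{eq:var}.

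By Parseval's identity, $\sum_d\sigma_\Delta(d)^2\le N\eta^2m(\Delta)$. This handles those $d$ with $t(d)\le L^{\varepsilon/2}$. For the others we use $\sum_\Delta\sigma_\Delta(d)^2\le1$. With $\beta=1/\log Z$ we have $t(d)\le e\sum_{g\mid d}g^{-\beta}$. Hence, for every fixed positive integer $A$, and with $\tau$ the divisor function,
\[
\sum_{d\le X}t(d)^A\ll_AX\sum_{n\ge1}\tau(n)^An^{-1-\beta}\ll_AX(\log Z)^{2^A}.
\]
For large $A$, this shows that the sum of $t(d)$ over those $d\le X$ with $t(d)>L^{\varepsilon/2}$ is $\cO(NL^{-3})$, which is acceptable.
\end{proof}

Now let $\cJ$ be as in Theorem \ref{thm:indep}, and define $u,v,\omega$ with respect to $Q=N_{\min\cJ}$. For $N=N_j$ with $j\in\cJ$, we have $Q\le N$. The substitution $(d,m)=x(q_k,p_k)+y(q_{k-1},p_{k-1})$ is an automorphism of $\Z^2$, and it gives
\[
d=xu+yv=x(u+\omega v)+(y-x\omega)v,\qquad |d\alpha-m|=\frac{|x\omega-y|}{u+\omega v}.
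\]
If $u\le HQ$, then every pair contributing to $F_\Delta$ therefore lies in
\[
\mathcal R_{j,\omega}=\bigl\{(x,y)\in\Z^2\setminus\{0\}:\ |x|\le2X/Q,\ |x\omega-y|\le2sHQ/N\bigr\}.
\]
The mean of $\#\mathcal R_{j,\omega}$ over $\omega$ is $\cO(HX/N)$. Call $\omega$ \emph{good} if $\#\mathcal R_{j,\omega}\le Z$ for all $j\in\cJ$. Let $\Omega$ be the set of $\alpha$ for which $\omega$ is good and $u\le HQ$. By Markov's inequality and \eqref{eq:tail},
\begin{equation}\label{eq:Omega}
\lambda(\Omega)=1-\cO(L^{-30}).
\end{equation}
A point of $\mathcal R_{j,\omega}$ has $\gcd(x,y)\le\#\mathcal R_{j,\omega}$, so $F_\Delta=F_\Delta^*$ on $\Omega$. For a function of $(u,v,\omega)$ on $\Omega$, we let $\|\cdot\|_{\mathrm A}$ denote the supremum, over good $\omega$, of its norm as a function of $(u,v)$.

\begin{prop}\label{prop}
Let $\varepsilon>0$, let $L$ be large, and let $j\in\cJ$ and $L^{-1}\le\eta\le1$. There are measurable functions $g_j:\Omega\to[0,1]$ and $D_j:\Omega\to[0,\infty)$ of $(u,v,\omega)$ such that $|\psi_j-g_j|^2\le D_j$ and
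\[
\int_\Omega D_j\le\eta^2L^\varepsilon,\qquad\|D_j\|_{\mathrm A}\le L^{\cO(1)},\qquad\|g_j\|_{\mathrm A}\le\exp\bigl(\eta^{-3/2}L^\varepsilon\bigr).
\]
\end{prop}

\begin{proof}
1. For each $\eta_l=2^{-l}\ge\eta$ with $l\ge0$, partition the set $\{\eta_l/2<|S|\le\eta_l\}$ by Lemma \ref{lem:spec}. Give each resulting piece $\Delta$ the height $h_\Delta=\eta_l/\eta$. Every piece has dimension $\cO(\eta^{-1}\log L)$, and
\[
1\le Y:=\sum_\Delta h_\Delta\ll\eta^{-1}(\log L)^3.
\]
On the remaining set $\Delta_0\subseteq G$ we have $|S|\le\eta$. Distinguishing whether or not $F_\Delta>h_\Delta$ for some piece, we see that
\begin{equation}\label{eq:D}
\min\Bigl(1,\Bigl|F_G-\sum_\Delta\min(F_\Delta,h_\Delta)\Bigr|\Bigr)^2\le F_{\Delta_0}^2+\sum_\Delta\Bigl(\frac{F_\Delta}{h_\Delta}\Bigr)^2=:D'.
\end{equation}
Lemma \ref{lem:var}, applied to $\Delta_0$ and to each level separately, gives $\int_\Omega D'\ll\eta^2L^{\varepsilon/2}$.

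\medskip
\noindent 2. Fix a good $\omega$. For every $\Delta\subseteq G$,
\begin{equation}\label{eq:uv}
F_\Delta=\sum_{(x,y)\in\mathcal R_{j,\omega}}W_{x,y}(u,v)\sum_{\theta\in\Delta}m_\theta\cos\bigl(2\pi\theta(xu+yv)\bigr),
\end{equation}
where
\[
W_{x,y}(u,v)=w\Bigl(\frac{xu+yv}X\Bigr)f\Bigl(\frac{N(x\omega-y)}{u+\omega v}\Bigr).
\]
Consider $W_{x,y}$ as a function of $(u/Q,v/Q)$ within distance $1/4$ of $[1,H]\times[0,1]$. Its derivatives of order at most three are at most $L^{\cO(1)}$. After multiplication by a smooth cutoff, it becomes a function of $(u/(4HQ),v/(4HQ))\in\T^2$ with $C^3$-norm at most $L^{\cO(1)}$. Hence $W_{x,y}$, $F_\Delta$ and $D'$ all have $\|\cdot\|_{\mathrm A}\le L^{\cO(1)}$.

\medskip
\noindent 3. There is a basis of $\Z^2$ in which all points of $\mathcal R_{j,\omega}$ have coordinates $\cO(Z)$. This is clear if they lie on a line through the origin. Otherwise, take two of them with the least non-zero determinant in absolute value. By convexity they span an empty lattice triangle, so they form a basis. By Pick's theorem, any two points of $\mathcal R_{j,\omega}$ have determinant $\cO(Z)$, which bounds the coordinates. Thus $xu+yv=x'U+y'V$ with $x',y'=\cO(Z)$, where $U,V$ are integer linear forms in $(u,v)$ that do not depend on $(x,y)$.

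Let $\Delta\subseteq\langle\theta_1,\dots,\theta_n\rangle$ be a piece. By \eqref{eq:uv}, $F_\Delta$ is the value of an $L^{\cO(1)}$-Lipschitz function on $\T^{2n+2}$ at the point
\[
\bigl(\theta_1U,\theta_1V,\dots,\theta_nU,\theta_nV,\ u/(4HQ),\ v/(4HQ)\bigr).
\]
Truncate this function to the range $[-m(\Delta)f(0),h_\Delta]$, and convolve it in each variable with a Fej\'er kernel of degree $L^{\cO(1)}$. In view of \eqref{eq:positive}, we obtain a function $T_\Delta(u,v)$, with values in the same range, such that
\[
|T_\Delta-\min(F_\Delta,h_\Delta)|\le L^{-3},\qquad\|T_\Delta\|_{\mathrm A}\le L^{\cO(n+1)}.
\]
Their sum $T=\sum_\Delta T_\Delta$ takes values in $[-f(0),Y]$, and $\|T\|_{\mathrm A}\le\exp(\cO(\eta^{-1}(\log L)^2))$.

\medskip
\noindent 4. Consider the even, $\pi$-periodic function $\phi\mapsto\psi(-f(0)+(Y+f(0))\sin^2\phi)$. Its derivative vanishes unless $|\sin\phi|\ll Y^{-1/2}$. So its $k$-th derivative is $\cO_k(Y^{k/2})$ for every $k$. Truncating its Fourier series gives a polynomial $p$, of degree $\cO(Y^{1/2}L^{\varepsilon/2})$, with $|p-\psi|\le L^{-1}$ on $[-f(0),Y]$. After a small affine adjustment, we may assume that $0\le p\le1$ there.

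Since $p$ is bounded on $[0,1]$, its coefficients are at most $e^{\cO(\deg p)}$ in size. Thus $g_j=p(T)$ satisfies the required bound on $\|g_j\|_{\mathrm A}$. The function $\psi$ is bounded, Lipschitz and eventually constant. Hence \eqref{eq:positive} and \eqref{eq:D} give $|\psi_j-g_j|^2\ll D'+L^{-2}$, and we let $D_j$ be a suitable multiple of $D'+L^{-2}$. All choices above can be made measurably in $\omega$, as there are only finitely many possible sets $\mathcal R_{j,\omega}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:indep}}

It suffices to prove the theorem with $L^{5\varepsilon}$ in place of $L^\varepsilon$. Write $n=\#\cJ$. For $0<\ell\le L/3$, put
\[
Q_0=Q\rho^{-\ell},\qquad\delta=n^4L^{4\varepsilon}\ell^{-4/3}.
\]

\noindent(i) We claim that every $\cF_{Q_0}$-measurable $\chi:[0,1]\to[0,1]$ satisfies
\begin{equation}\label{eq:claim}
\Bigl(\frac{\mu(\cJ)}4-\delta\Bigr)\int\chi-L^{-20}\le\int\chi\Phi_\cJ\le\bigl(4\mu(\cJ)+\delta\bigr)\int\chi+L^{-20}.
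\end{equation}
If $\ell<nL^{2\varepsilon}$, then $\delta\ge1$ and there is nothing to prove. Otherwise define $\eta\in[L^{-1},1]$ by $\eta^{-3/2}=\ell/(nL^{2\varepsilon})$. With the functions of Proposition \ref{prop}, we set
\[
\widetilde\Phi=\mathbf 1_\Omega\Bigl(1-\prod_{j\in\cJ}(1-g_j^2)\Bigr),\qquad D=\mathbf 1_\Omega\,n\sum_{j\in\cJ}D_j.
\]
The function $(1-\prod_j(1-x_j^2))^{1/2}$ is $1$-Lipschitz in each $x_j\in[0,1]$. Hence $|\Phi_\cJ^{1/2}-\widetilde\Phi^{1/2}|^2\le D$ on $\Omega$, and so
\begin{equation}\label{eq:compare}
\Phi_\cJ\le2\widetilde\Phi+2D\quad\text{and}\quad\widetilde\Phi\le2\Phi_\cJ+2D\qquad\text{on }\Omega.
\end{equation}
Moreover,
\[
\int D\le n^2\eta^2L^\varepsilon=n^{10/3}L^{11\varepsilon/3}\ell^{-4/3}\le\delta/6.
\]

We have $\|\widetilde\Phi\|_{\mathrm A}\le\exp(\cO(\ell L^{-\varepsilon}))$ and $\|D\|_{\mathrm A}\le L^{\cO(1)}$. Since $L^{2\varepsilon}\le\ell\le L/3$, Lemma \ref{lem:mix} applies with $M=\rho^\ell$, and gives
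\[
\int\chi\widetilde\Phi=\int\chi\int\widetilde\Phi+\cO(L^{-30}),\qquad\int\chi D=\int\chi\int D+\cO(L^{-30}).
\]
Using \eqref{eq:Omega} and both inequalities in \eqref{eq:compare}, we deduce that
\[
\int\chi\Phi_\cJ\le\Bigl(2\int\widetilde\Phi+2\int D\Bigr)\int\chi+\cO(L^{-30})\le\Bigl(4\mu(\cJ)+6\int D\Bigr)\int\chi+\cO(L^{-30}).
\]
In the same way,
\[
\int\chi\Phi_\cJ\ge\Bigl(\frac12\int\widetilde\Phi-\int D\Bigr)\int\chi-\cO(L^{-30})\ge\Bigl(\frac{\mu(\cJ)}4-\frac32\int D\Bigr)\int\chi-\cO(L^{-30}).
\]
This proves \eqref{eq:claim}.

\medskip
\noindent(ii) The $Q_0$-cylinders have length at most $Q_0^{-2}$. So a function $h$ of total variation $\operatorname{Var}(h)$ satisfies
\[
\|h-\E(h\mid\cF_{Q_0})\|_{L^1}\le Q_0^{-2}\operatorname{Var}(h).
\]
Taking $\ell=L/3$ and $\chi=\E(\mathbf 1_I\mid\cF_{Q_0})$ in \eqref{eq:claim} gives \eqref{eq:low}.

For \eqref{eq:cov} we may assume $\gamma\ge L^{\varepsilon}$, as the inequality is trivial otherwise. Take $\ell=\gamma/6\le L/3$ and $h=\mathbf 1_I\Phi_\cI$. The total variation of $R_N(f,\cdot)$ is $\cO(Na_N)$. By \eqref{eq:growth}, it follows that
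\[
Q_0^{-2}\operatorname{Var}(h)\ll Q_0^{-2}L^C\rho^{2\max\cI}\ll L^C\rho^{-5\gamma/3}\ll L^{-20}.
\]
Now \eqref{eq:claim} with $\chi=\E(h\mid\cF_{Q_0})$ gives \eqref{eq:cov}. \qed

\paragraph*{Concluding remarks}

Two problems remain open. The first concerns the growth condition. We used it to place all relevant differences in a two-dimensional progression of polylogarithmic size. By Theorem A, a sparser sequence can violate the zero-one law only if its energy is nearly maximal infinitely often. Freiman's theorem then leads to progressions of higher, possibly unbounded, rank, for which we have no analogue of Lemma \ref{lem:mix}.

\begin{problem}
Does Theorem \ref{thm:main} hold without the assumption \eqref{eq:growth}?
\end{problem}

The second asks whether deviations at neighbouring scales can overlap enough to affect the outcome.

\begin{problem}
Does Corollary \ref{cor} remain true with $\vartheta=0$?
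\end{problem}

\end{document}
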